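# Quantum stochastic double product integrals: existence, unitarity and the Lévy area formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hudson's double product integrals $\prod_{x<y}(1+dr)$ are defined by quantum stochastic differential equations with unbounded coefficients. They had been constructed as unitary operators only for particular Gaussian generators. We prove a general theorem on existence, uniqueness, unitarity and lattice approximation, which allows pair creation and an arbitrary two-body scattering matrix. We then determine all finite-dimensional Itô algebras over which the condition $dr+dr^*+dr\,dr^*=0$ guarantees unitarity. They are exactly those that contain no copy of the Hudson–Parthasarathy algebra. Finally, we diagonalise the Hudson–Pei operator for Lévy area and obtain the quantum Lévy area formula at every temperature.

## 1. The problem and the results

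### 1.1 Double products

Let $k=\mathbb C^d$ and $\hat k=\mathbb C\oplus k$, with basis $e_0,\dots,e_d$. Let $\Delta$ be the projection onto $k$. Let $\mathcal F$ be the boson Fock space over $L^2(\mathbb R_+;k)$, with vacuum $\Omega$, number operator $\mathsf N$ and exponential vectors $\varepsilon(f)$. Let $\mathcal F_t$ be the Fock space over $[0,t)$, and let $\Gamma$ denote second quantisation.

Test functions $f,g$ are compactly supported, right-continuous step functions. We write $f_{t)}=f1_{[0,t)}$ and $\hat f=(1,f)=(f^\alpha)_{\alpha=0}^d$. Time ranges over an arbitrary fixed interval $[0,t_*]$.

The fundamental processes [10, 17] are time $\Lambda_{00}=T$, creation $\Lambda_{i0}=A_i^\dagger$, annihilation $\Lambda_{0i}=A_i$ and gauge $\Lambda_{ij}$, where $i,j\ge1$. Integrals are characterised by

$$\Big\langle\varepsilon(g),\int_0^tX\,d\Lambda_{\alpha\beta}\;\varepsilon(f)\Big\rangle=\int_0^t\overline{g^\alpha(x)}f^\beta(x)\,\langle\varepsilon(g),X_x\varepsilon(f)\rangle\,dx.\tag{1}$$

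Identify $d\Lambda_{\alpha\beta}$ with the matrix unit $|e_\alpha\rangle\langle e_\beta|$. The differentials then form the $*$-algebra $\mathcal I_d=B(\hat k)$ with Itô product $x\cdot y=x\Delta y$. The *Hudson–Parthasarathy algebra* is $\mathcal I_1=\langle dT,dA^\dagger,dA,d\Lambda\rangle$.

A *generator* is an element $r=\sum d\Lambda_{\alpha\beta}\otimes r_{\alpha\beta}$ of $\mathcal I_d\otimes\mathcal I_d$. Put $dR_x=\sum r_{\alpha\beta}\,d\Lambda_{\alpha\beta}(x)$. The causal product $V_t=\prod_{0\le x<y<t}(1+dr)$, with earlier factors on the left, is defined in two steps (cf. [8]). One first multiplies along a row $y=\text{const}$, and then multiplies the rows:

$$F_y=\int_0^y(1+F_x\Delta)\,dR_x,\tag{2}$$

$$V_t=1+\sum_{\alpha,\beta}\int_0^tV_yF_y^{\alpha\beta}\,d\Lambda_{\alpha\beta}(y).\tag{3}$$

Equation (2) has constant matrix coefficients. It has a unique solution $F=(F^{\alpha\beta})$, defined together with its adjoint on exponential vectors in $\mathcal F\otimes\hat k$ [17]. This solution is in general unbounded. A *solution of* (3) is a weakly measurable, uniformly bounded family $V_t\in B(\mathcal F_t)$, acting as the identity on the future, that satisfies (3) in the sense of (1).

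Call $r$ *formally unitary* if

$$r+r^*+r\cdot r^*=0.\tag{4}$$

Relative to $\hat k\otimes\hat k=(k\otimes k)^\perp\oplus(k\otimes k)$, this means

$$r=\begin{pmatrix}-iH-\frac12L^*L&-L^*S\\ L&S-1\end{pmatrix},\qquad H=H^*,\quad S\text{ unitary}.\tag{5}$$

In particular $r^*$ is then formally unitary as well.

### 1.2 Lattice products

Divide time into cells $[jh,(j+1)h)$, and write $\delta_j$ for the increment over cell $j$. Embed $\hat k$ in the Fock space of that cell by $\iota_je_0=\Omega$ and $\iota_je_i=h^{-1/2}\delta_jA_i^\dagger\Omega$. Put $s_h=\sqrt h\oplus1_k$. Two kinds of gates $G_{jl}$, acting on cells $j<l$, are called *admissible for* $r$.

**(A)** Take any contractions $1+(s_h\otimes s_h)r_h(s_h\otimes s_h)$ on $\hat k\otimes\hat k$ with $r_h\to r$ as $h\to0$. Transport them by $\iota_j\otimes\iota_l$ and extend by the identity.

**(B)** Suppose $r=\kappa+\frac12\kappa\cdot\kappa$ with $\kappa=i\sum_ay_a\otimes y_a'$, where $y_a=dY_a$ and $y_a'=dY_a'$ are self-adjoint combinations of the $dA_i,dA_i^\dagger$. Take $G_{jl}=\exp(i\sum_a\delta_jY_a\,\delta_lY_a')$. These are the gates used in [12].

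Define

$$U_l=G_{0l}G_{1l}\cdots G_{l-1,l},\qquad V_t^h=U_0U_1\cdots U_{\lfloor t/h\rfloor-1}.$$

Any ordering in which each cell meets its partners in increasing order gives the same product.

### 1.3 What was known

For ordinary product integrals with bounded coefficients, the Hudson–Parthasarathy theorem [10] says that the analogue of (4) is equivalent to unitarity. Lattice approximations converge [1].

Double products with general generators were developed as formal power series [13]. The criterion (4) is due to Hudson [8], and is quoted in [12] for the algebra $\langle dP,dQ,dT\rangle$. With unbounded coefficients, however, such an algebraic condition does not by itself give a unitary solution [4, 6, 7].

As far as I know, operator constructions existed only for special Gaussian generators [9, 11, 15]. The best result on causal products is that of Hudson and Pei [12], for

$$r_{\lambda,\mu}=\tfrac{i\lambda}2(dP\otimes dQ-dQ\otimes dP)+\tfrac{i\mu}2(dP\otimes dP+dQ\otimes dQ)$$

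at zero temperature. They compute the weak limit $W$ of the one-particle lattice products and prove that it is unitary. They leave open the verification that $\Gamma(W)$ solves the defining equation. They also leave open the quantum Lévy area formula that motivates their paper. The moments of the additive quantum Lévy area, which is a different object, were found in [14].

### 1.4 Results

The *cubic terms* of a generator are its components along $d\Lambda_{ij}\otimes dA_l^\#$ and $dA_l^\#\otimes d\Lambda_{ij}$, where $A^\#$ is $A$ or $A^\dagger$. For $u,v\in k$ put

$$\Theta_u=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad r^{u,v}=(\Theta_u\otimes\Theta_v)^*\,r\,(\Theta_u\otimes\Theta_v).$$

Since $\Theta_u\Delta=\Delta$, the *shift* $x\mapsto\Theta_u^*x\Theta_u$ is an automorphism of $\mathcal I_d$.

**Definition.** A generator is *reduced* if there is an orthogonal projection $p\le\Delta$ such that

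- the matrix $r$ commutes with $p\otimes1$ and $1\otimes p$, and
- $(p^\perp\otimes p^\perp)\,r\,(p^\perp\otimes p^\perp)$ has no cubic terms.

It is *tame* if some $r^{u,v}$ is reduced.

Let $\tilde r$ be $r^*$ with its two tensor factors exchanged. Let $J_t$ be the second quantisation of the reflection $x\mapsto t-x$ of $[0,t)$.

**Theorem 1.** *For every formally unitary $r$, equation (3) has a contractive solution. If $r$ is also tame, the following hold.*

1. *Equation (3) has exactly one solution $V=V[r]$, and it is unitary.*
2. *For all admissible gates, $V_t^h\to V_t$ $*$-strongly as $h\to0$.*
3. *The forward and backward definitions agree, that is, $V_t[r]^*=J_tV_t[\tilde r]J_t$.*
4. *The lattice products over a rectangle $[a,b)\times[b,c)$ converge $*$-strongly to the unitary $V_{a,b}^*V_{a,c}V_{b,c}^*$, where $V_{a,b}$ is the causal product over $[a,b)$.*

Every generator without cubic terms is tame (take $p=0$). This covers all Gaussian generators at all temperatures. It also allows an arbitrary scattering matrix $S$, so the limits need not be quasi-free. For example, $r_{\lambda,\mu}+(e^{i\chi}-1)\,d\Lambda\otimes d\Lambda$ gives a six-vertex circuit of the kind used for the massive Thirring model [5].

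An *Itô algebra* here means a $*$-subalgebra of some $\mathcal I_d$ containing $dT$. Every finite-dimensional Itô algebra in Belavkin's abstract sense has this form [2].

**Theorem 2.** *For an Itô algebra $\mathcal I$ the following are equivalent.*

- (a) *For every formally unitary $r\in\mathcal I\otimes\mathcal I$, equation (3) has a unitary solution.*
- (b) *Every $r\in\mathcal I\otimes\mathcal I$ is tame.*
- (c) *$\mathcal I$ contains no copy of $\mathcal I_1$ (as a $*$-algebra with the same $dT$).*

*Over $\mathcal I_1$ itself, every formally unitary generator with $S\ne1$ is tame, so unitarity holds on an open dense set. But for the formally unitary generator*

$$d\Lambda\otimes\big(dA^\dagger-dA-\tfrac12dT\big)$$

*there is no unitary solution on any interval.*

Thus (4) guarantees unitarity for every Brownian and every commutative Itô algebra. It also does so for every *thermal* one, meaning that $(x^*\cdot x)_{00}>0$ for $x\notin\mathbb C\,dT$. I do not classify individual non-tame generators. For $d=1$ they all lie in the hypersurface $S=1$.

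For the last result fix $\sigma\ge1$ and put $n=(\sigma^2-1)/2$. Take $d=2$ and

$$\mathsf a=\sqrt{n+1}\,A_1+\sqrt n\,A_2^\dagger,\qquad Q=\mathsf a+\mathsf a^\dagger,\qquad P=i(\mathsf a^\dagger-\mathsf a).$$

These are the thermal Brownian motions of variance $\sigma^2$. With $\kappa=\frac{i\lambda}2(dP\otimes dQ-dQ\otimes dP)$, the Lévy area generator is

$$r=\kappa+\tfrac12\kappa\cdot\kappa=\kappa-\tfrac{\lambda^2}4(\sigma^4-1)\,dT\otimes dT.$$

The last term is required by (4) and only multiplies $V_t$ by a scalar.

Put $\tau=\lambda t$. Let $E_0^2<E_1^2<\cdots$, with $E_m>0$, be the eigenvalues of

$$-\varphi''+\tau^2\varphi=E^2\varphi,\qquad\varphi(0)=0,\quad\varphi'(1)+\tau\varphi(1)=0.\tag{6}$$

They are positive because the quadratic form is $\int_0^1|\varphi'+\tau\varphi|^2$. Explicitly, $E_m^2=\omega_m^2+\tau^2$ with $\omega_m\cot\omega_m=-\tau$, where $\omega_0$ may be imaginary. Set $\theta_m=E_m-(m+\frac12)\pi$.

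**Theorem 3 (quantum Lévy area formula).** *At zero temperature $V[r_{\lambda,\mu}]=\Gamma(W)$, where $W$ is the Hudson–Pei operator. For $\mu=0$, the operator $W$ has an orthonormal basis of eigenvectors with eigenvalues $e^{\pm i\theta_m}$, $m\ge0$. For every $\sigma\ge1$, the Lévy area product satisfies*

$$\langle\Omega,V_t\Omega\rangle=\prod_{m=0}^\infty\frac1{1+(\sigma^4-1)\sin^2(\theta_m/2)}.\tag{7}$$

*If $\lambda$ is replaced by $\lambda/\sigma^2$ and $\sigma\to\infty$, this tends to Lévy's $\operatorname{sech}(\lambda t/2)$.*

Several ideas below come from the one-parameter theory: toy Fock space approximation [1], control by a reference operator [4, 6], time reversal [16], and explosion of birth processes [7].

## 2. Preliminaries

Assume from now on that $r$ is formally unitary. Since $dF^*=dR^*(1+\Delta F^*)$, the quantum Itô formula gives

$$d(F+F^*+F\Delta F^*)=(1+F\Delta)(dR+dR^*+dR\,\Delta\,dR^*)(1+\Delta F^*)=0.$$

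Hence, as forms on exponential vectors,

$$F_t+F_t^*+F_t\Delta F_t^*=0.\tag{8}$$

**Shifts.** From (2) and $\Theta_v\Delta\Theta_v^*=\Delta$ we get

$$F[r^{0,v}]=\Theta_v^*F[r]\Theta_v.\tag{9}$$

Let $\mathcal W$ be the Weyl operator of $u1_{[0,t_*)}$. It maps $\varepsilon(f)$ to a multiple of $\varepsilon(f+u1_{[0,t_*)})$, and $\widehat{f+u}=\Theta_u\hat f$. So (1) gives $\mathcal W^*F[r]\mathcal W=F[r^{u,0}]$. Together with (9), this shows that

$$V\text{ solves (3) for }r\iff\mathcal W^*V\mathcal W\text{ solves (3) for }r^{u,u}.\tag{10}$$

**Wiener space.** We identify $\mathcal F$ with the $L^2$ space of a Brownian motion $(B^1,\dots,B^d)$, and put $B^0_t=t$. For adapted square-integrable $w$,

$$\Big\langle\varepsilon(f),\int w\,dB^\alpha\Big\rangle=\int\overline{f^\alpha(x)}\,\langle\varepsilon(f),w_x\rangle\,dx.\tag{11}$$

Let $\mathcal D=\bigcap_m\operatorname{Dom}\mathsf N^m$. The exponential vectors span a core for every power of $\mathsf N$.

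## 3. Lattice limits and existence

**Lemma 4.** *There are unitary admissible gates of type (A).*

*Proof.* In the notation of (5), put
$$X=\begin{pmatrix}-iH&-L^*\\L&0\end{pmatrix},\qquad s=s_h\otimes s_h,\qquad\Pi=\Delta\otimes\Delta.$$
Then $X^*=-X$, $s^2\to\Pi$ and $\Pi X\Pi=0$. Therefore
$$s^{-1}(e^{sXs}-1)s^{-1}=\sum_{m\ge1}\frac{X(s^2X)^{m-1}}{m!}\longrightarrow X+\tfrac12X\Pi X.$$
Since $s$ is the identity on $k\otimes k$, the unitaries $e^{sXs}(1\oplus S)$ are admissible. ∎

Put
$$\varepsilon_h(f)=\bigotimes_j\iota_j\big(1,\sqrt h\,f(jh)\big),\qquad F_l^h=s_h^{-1}\iota_l^*(U_l-1)\iota_ls_h^{-1}.$$
Thus $F^h_l$ is a matrix of operators on $\mathcal F_{lh}$.

**Lemma 5.** *For admissible gates, uniformly in $lh\le t_*$,*
$$\varepsilon_h(f_{lh)})-\varepsilon(f_{lh)})\to0,\qquad F_l^h\varepsilon_h(f_{lh)})-F_{lh}\varepsilon(f_{lh)})\to0.$$

*Proof for type (A).* Put $\varepsilon_x=\varepsilon(f_{x)})$ and $X_x=F_x\varepsilon_x$, a matrix-valued random process. Comparing matrix elements by (1) and (11) shows that
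$$d\varepsilon=\varepsilon f^i\,dB^i,\qquad dX=Xf^i\,dB^i+(\varepsilon+X\Delta)\,r_{\alpha\beta}f^\beta\,dB^\alpha,$$
with repeated indices summed.

Let $\varepsilon_j^h$ and $X_j^h$ be the lattice counterparts. Multiplying a row by one more gate gives
$$\varepsilon^h_{j+1}=\varepsilon^h_j(1+f^i\delta_jB^i),$$
$$X^h_{j+1}=X^h_j(1+f^i\delta_jB^i)+(\varepsilon_j^h+X_j^hs_h^2)\,(r_h)_{\alpha\beta}f^\beta\,\delta_jB^\alpha,$$
where $f$ is evaluated at $jh$. This is the Euler scheme for the linear system above, with coefficients perturbed by $o(1)$, because $s_h^2\to\Delta$ and $r_h\to r$. By the Itô isometry and Gronwall's inequality it converges in $L^2$, uniformly in time.

*Proof for type (B).* The assertion about $\varepsilon_h$ has just been proved. Since $2^{\mathsf N}\varepsilon_h(f)=\varepsilon_h(2f)$ is bounded, that convergence also holds in the graph norm of every power of $\mathsf N$. Below, $O(\cdot)$ denotes a bound relative to a fixed power of $\mathsf N+1$. We use the standard estimate that a normally ordered monomial with square-integrable kernel $K$ is $O(\|K\|_2)$.

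For $0\le u<l$ put $C(u)=i\sum_a\delta_{\lfloor u\rfloor}Y_a\,\delta_lY_a'$. This operator is $O(h)$. It is quadratic in field operators, hence essentially skew-adjoint on $\mathcal D$. Let $U(u)$ be the unitary solution of $U'=UC$ with $U(0)=1$, so that $U(l)=U_l$. Put
$$D_m(u)=\int_{u<u_1<\dots<u_m<l}C(u_1)\cdots C(u_m)\,du_1\cdots du_m.$$
Differentiating $U(1+D_1+D_2+D_3)$ on $\mathcal D$ gives
$$U_l=1+D_1(0)+D_2(0)+D_3(0)+\int_0^lU(u)C(u)D_3(u)\,du.$$

Each $D_m(u)$ is a finite sum of products of two factors. One factor is a product of $m$ increments over cell $l$, which is $O(h^{m/2})$. The other has the form
$$\sum_{j_1,\dots,j_m}c_{j_1\dots j_m}\,\delta_{j_1}Y_{a_1}\cdots\delta_{j_m}Y_{a_m},\qquad|c|\le1.$$
A Wick contraction in this sum forces two cells to coincide and contributes $O(h)$, and there are $O(1/h)$ cells. So its normally ordered kernels are uniformly bounded, and it is $O(1)$. Thus $D_m=O(h^{m/2})$ and
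$$U_l-1=D_1(0)+D_2(0)+O(h^{3/2}).$$
The remainder contributes $O(h^{1/2})$ to $F_l^h$.

The map $s_h^{-1}\iota_l^*(\cdot)\iota_ls_h^{-1}$ sends $\delta_lY'_a$ to $y'_a$, and $\delta_lY_a'\,\delta_lY_b'$ to $y_a'\cdot y_b'+O(h)$. Moreover, with $t=lh$,
$$\sum_{j<j'<l}\delta_jY_a\delta_{j'}Y_b+\frac12\sum_{j<l}\delta_jY_a\delta_jY_b=\int_0^tY_a\,dY_b+\frac t2(y_a\cdot y_b)_{00}+O(h^{1/2}).$$
Indeed, the error is normally ordered, with a bounded kernel supported on the diagonal cells. It follows that
$$F_l^h=R_t+\int_0^tR_x\Delta\,dR_x+O(h^{1/2}).$$
The main term equals $F_t$. The iteration of (2) stops there because a product of three differentials without gauge part is zero. ∎

**Proposition 6.** *For admissible gates, every sequence $h\to0$ has a subsequence along which $V_t^h$ converges weakly, uniformly in $t$, to a contractive solution of (3).*

*Proof.* We have $V_t^h-1=\sum_{l<\lfloor t/h\rfloor}V_{lh}^h(U_l-1)$, and $V_{lh}^h$ acts only on cells before $l$. Take matrix elements between $\varepsilon_h(g)$ and $\varepsilon_h(f)$, and use $(1,\sqrt hf)=\sqrt h\,s_h^{-1}\hat f$. By Lemma 5, contractivity, and continuity of $y\mapsto F_y\varepsilon(f)$,
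$$\langle\varepsilon(g),(V_t^h-1)\varepsilon(f)\rangle=\int_0^t\big\langle\varepsilon(g)\otimes\hat g(y),\,V_y^hF_y\,\varepsilon(f)\otimes\hat f(y)\big\rangle\,dy+o(1)$$
uniformly in $t$. The integrands are uniformly bounded. Arzelà–Ascoli and a diagonal argument over a countable total set of exponential vectors give the subsequence. Dominated convergence gives (3). ∎

Lemma 4 and Proposition 6 prove the first assertion of Theorem 1.

## 4. Conservation of norm

Let $V$ be any solution of (3), and put $\xi_t=V_t^*\varepsilon(g_{t)})\in\mathcal F_t$. By (1) and (3), for every $f$,

$$\frac d{dt}\langle\varepsilon(f),\xi_t\rangle=\big\langle(F_t+\Delta)\,\varepsilon(f_{t)})\otimes\hat f(t),\,\chi_t\big\rangle,\qquad\chi_t:=\xi_t\otimes\hat g(t).\tag{12}$$

Differential identities are meant in integrated form. We do not know that $\chi_t$ lies in the domain of $F_t^*$, so we regularise.

**Lemma 7.** *Let $0\le c\le1$ be an operator on $k$, and put $Z=\Gamma(c)\otimes(1\oplus c)$. Suppose that $F_tZ$ is bounded uniformly in $t$, and write $ZF_t^*$ for its adjoint. If $\xi_t\in\mathcal F_t$ is bounded and satisfies (12) on an interval, then*

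$$\frac d{dt}\|\Gamma(c)\xi_t\|^2=\|\Delta Z\chi_t\|^2+q_Z(F_t^*),\tag{13}$$

*where $q_Z(K)=2\operatorname{Re}\langle Z\chi_t,ZK\chi_t\rangle+\|\Delta ZK\chi_t\|^2$.*

*Proof.* Put $\eta_t=\Gamma(c)\xi_t$ and $w_t=ZF_t^*\chi_t+\Delta Z\chi_t$. The process $w$ is adapted and bounded in norm. Replacing $f$ by $cf$ in (12) gives
$$\frac d{dt}\langle\varepsilon(f),\eta_t\rangle=\langle\varepsilon(f)\otimes\hat f(t),w_t\rangle.$$
By (11), $d\eta=\sum_\alpha w^\alpha dB^\alpha$. The classical Itô formula gives
$$\frac d{dt}\|\eta_t\|^2=2\operatorname{Re}\langle\eta_t,w_t^0\rangle+\|\Delta w_t\|^2.$$
Since $\eta_t$ is the $0$-component of $Z\chi_t$, expanding the square gives (13). ∎

Now let $r$ be reduced, with projection $p$. Choose a basis of $k$ that diagonalises $p$. Call an index $i\ge1$ *conserved* if $pe_i=e_i$, and *free* otherwise. Let $\mathsf N_p$ and $\mathsf N_0$ count the particles of conserved and free types respectively. Put
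$$M=1+\mathsf N_0+\mathsf N_p^2.$$

An adapted process on $\mathcal D$ has *order* $\gamma$ if it is a finite sum of measurable processes $X$, each of which

- commutes with $\mathsf N_p$,
- changes $\mathsf N_0$ by a fixed integer, and
- satisfies $\sup_t\|X_tM^{-\gamma}\|<\infty$.

For matrices the definition applies entrywise. Orders add under products and are preserved by adjoints.

**Lemma 8.** *If $r$ is reduced, then $F=F_\perp\oplus F_p$ relative to $\hat k=p^\perp\hat k\oplus p\hat k$. Moreover $\|F_p\|\le2$, the process $F_\perp$ has order $1$, and $F_\perp\Delta$ has order $\frac12$.*

*Proof.* The splitting holds because $r$ commutes with $1\otimes p$. The process $1+F_p$ solves a Hudson–Parthasarathy equation with constant matrix coefficients. Its unitarity condition is a compression of (4). So $1+F_p$ is unitary by [10].

Since $r$ commutes with $p\otimes1$, only the following integrators occur in $dR$. Integration against each raises the order by at most the amount shown.

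| Integrator | Increase in order |
|---|---|
| $dT$ | $0$ |
| $dA_i$, $dA_i^\dagger$ with $i$ free | $1/2$ |
| $d\Lambda_{ij}$ with $i,j$ conserved | $1/2$ |
| $d\Lambda_{ij}$ with $i,j$ free | $1$ |

To see this, define $\nabla_\beta:\mathcal D\to L^2([0,t];\mathcal F)$ by $(\nabla_\beta\varepsilon(f))(x)=f^\beta(x)\varepsilon(f)$. By (1),
$$\int_0^tX\,d\Lambda_{\alpha\beta}=\nabla_\alpha^*X\nabla_\beta,$$
where $X$ acts pointwise in $x$. We have $\|\nabla_0\|\le\sqrt{t_*}$. Also $\|\nabla_i\psi\|$ is at most $\|\mathsf N_0^{1/2}\psi\|$ for free $i$, and at most $\|\mathsf N_p^{1/2}\psi\|$ for conserved $i$. The table follows, since $\mathsf N_p\le M^{1/2}$.

Use $\bullet$ for the block of free indices, and put $\Sigma=1+F^{\bullet\bullet}$. Equation (2) gives
$$d\Sigma=\Sigma\,dR^{\bullet\bullet},\qquad dF^{\bullet0}=\Sigma\,dR^{\bullet0},\qquad dF^{00}=dR^{00}+F^{0\bullet}dR^{\bullet0}.$$
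As above, $\Sigma$ is unitary.

The absence of cubic terms has two consequences. First, $dR^{\bullet\bullet}$ has no creation or annihilation terms. By uniqueness, $\Sigma$ therefore commutes with the groups generated by $\mathsf N_0$ and $\mathsf N_p$, so it has order $0$. Second, $dR^{\bullet0}$ has no term from the last line of the table. So $F^{\bullet0}$ has order $\frac12$.

The off-diagonal block of (8) reads $F^{0\bullet}=-(F^{\bullet0})^*\Sigma$, which also has order $\frac12$. The equation for $F^{00}$ now shows that it has order $1$. ∎

**Proposition 9.** *If $r$ is tame, every solution of (3) satisfies $\|V_t^*\varepsilon(g)\|=\|\varepsilon(g)\|$, and there is at most one solution.*

*Proof.* By (10) we may assume $r=(r')^{0,v}$ with $r'$ reduced. Write $F'=F[r']$. By (9) and Lemma 8,
$$F^*=K_1+K_2,\qquad K_1=\Theta_v^*(F'_\perp)^*\Theta_v,\qquad K_2=\Theta_v^*(F'_p)^*\Theta_v.$$
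Using $\Delta\Theta_v^*=\Delta$ and $\Theta_vp=p$, we obtain three facts.

- $K_2$ is uniformly bounded.
- $K_1=p^\perp K_1p^\perp$ has order $1$, and $\Delta K_1$ has order $\frac12$.
- The ranges of $\Delta K_1$ and $\Delta K_2$ lie in the ranges of $p^\perp$ and $p$ respectively.

Apply (8) for $F'$ to $p^\perp\Theta_v\zeta$ and to $p\Theta_v\zeta$. This gives

$$2\operatorname{Re}\langle\zeta,K_i\zeta\rangle+\|\Delta K_i\zeta\|^2=0\qquad(i=1,2).\tag{14}$$

By continuity, (14) holds for all $\zeta\in\mathcal D\otimes\hat k$ when $i=1$, and for all $\zeta$ when $i=2$.

For $0<\rho\le\frac12$, let $c$ equal $1-\rho^2$ on free indices and $1-\rho$ on conserved ones. Then $F_tZ$ is uniformly bounded, so Lemma 7 applies to any bounded solution $\xi$ of (12). By the third fact,
$$q_Z(F^*)=q_Z(K_1)+q_Z(K_2).$$

Let $\rho\to0$. Then $Z\to1$ strongly, so $q_Z(K_2)\to0$ boundedly, by (14).

For $K_1$, put $\zeta=Z\chi_t\in\mathcal D\otimes\hat k$. Conjugation by $Z$ multiplies each homogeneous part of each entry of $K_1$ by a fixed integer power of $1-\rho^2$. Hence
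$$ZK_1\chi_t=(K_1+\rho^2K')\zeta,$$
where $K'$ has order $1$ and $\Delta K'$ has order $\frac12$, uniformly in $\rho$. The leading term of $q_Z(K_1)$ vanishes by (14). What remains satisfies
$$|q_Z(K_1)|\le C\rho^2\|M^{1/2}Z\chi_t\|^2.$$

On the subspace where $\mathsf N_0=m$ and $\mathsf N_p=m'$, the operator $\rho^2M\Gamma(c)^2$ equals
$$\rho^2(1+m+m'^2)(1-\rho^2)^{2m}(1-\rho)^{2m'}.$$
This is at most $3$, and it tends to $0$ for fixed $m,m'$. So $q_Z(K_1)\to0$ boundedly as well.

Dominated convergence in the integrated form of (13) now gives
$$\frac d{dt}\|\xi_t\|^2=|g(t)|^2\|\xi_t\|^2,\qquad\text{so}\qquad\|\xi_t\|=\|\xi_0\|\,\|\varepsilon(g_{t)})\|.$$
For $\xi_t=V_t^*\varepsilon(g_{t)})$ this is the norm identity. For the difference of two solutions we have $\xi_0=0$, which gives uniqueness. ∎

## 5. Proof of Theorem 1

Let $r$ be tame. By Propositions 6 and 9, equation (3) has exactly one solution $V$, and it is contractive. For all admissible gates, $V_t^h\to V_t$ weakly, uniformly in $t$. The positive operator $1-V_tV_t^*$ has zero expectation in every exponential vector. Hence $V_tV_t^*=1$.

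The generator $\tilde r$ is also formally unitary and tame. Taking the adjoint of each gate and exchanging its two factors gives admissible gates for $\tilde r$. Let $\tilde V^h$ be their lattice product. Adjunction and reflection each reverse the order of the factors. So, with $t_h=h\lfloor t/h\rfloor$,
$$(V_t^h)^*=J_{t_h}\tilde V_t^hJ_{t_h}.$$
Since $J_t$ is strongly continuous in $t$, weak limits give assertion 3. Thus $V_t^*$ is a co-isometry too, and $V_t$ is unitary. This proves assertion 1.

Contractions that converge weakly to a unitary converge $*$-strongly. This proves assertion 2, even if $t$ is replaced by a convergent family of times.

By strong continuity of translations, $V^h_{a,b}\to V_{a,b}$ $*$-strongly, with the endpoints rounded to the grid. The rectangular lattice product $\mathcal R^h$ is a contraction, and $V_{a,c}^h=V_{a,b}^h\mathcal R^hV_{b,c}^h$. Multiply on the left by $(V_{a,b}^h)^*$ and on the right by $(V_{b,c}^h)^*$. This shows that $\mathcal R^h\to V_{a,b}^*V_{a,c}V_{b,c}^*$ weakly, and therefore $*$-strongly. ∎

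## 6. Explosion and the proof of Theorem 2

For $u\in k$ write $dA^\dagger(u)=|u\rangle\langle e_0|$ and $dA(u)=|e_0\rangle\langle u|$.

**Proposition 10.** *Let $p\le\Delta$ be a projection, and let $u$ be a unit vector with $pu=u$. The generator*
$$r=p\otimes\big(dA^\dagger(u)-dA(u)-\tfrac12dT\big)$$
*is formally unitary. If $V$ solves (3) and $0<s<t$, then $V_s$ and $V_t$ are not both unitary.*

*Proof.* Condition (4) follows from $p\cdot p=p$ and $dA(u)\cdot dA^\dagger(u)=dT$.

Let $\nu_t$ count the particles in $[0,t)$ whose type lies in $pk$. Since $d(\nu^2)=(2\nu+1)\,d\nu$, the solution of (2) is
$$F_t=\begin{pmatrix}-\frac12\nu_t^2&-\nu_tu^*\\ \nu_tu&0\end{pmatrix}.$$

Suppose $V_s$ is unitary. Choose a unit vector $\psi\in\mathcal F_s$ such that $V_s^*\psi$ has $\nu_s=1$. For $y\ge s$ the vectors $\xi_y=V_y^*\psi$ satisfy (12) with $g=0$. This holds for exponential vectors $\psi\in\mathcal F_s$, and extends by linearity and continuity.

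Let $\pi_m(y)$ be the squared norm of the component of $\xi_y$ with $\nu_y=m$. Apply Lemma 7 with $c=1-p+zp$, where $0<z<1$. It gives
$$\frac d{dy}\sum_mz^{2m}\pi_m=(z^2-1)\sum_mm^2z^{2m}\pi_m.$$
Comparing coefficients in the integrated identity, we get $\pi_0=0$ and
$$\pi_m'=(m-1)^2\pi_{m-1}-m^2\pi_m,\qquad\pi_m(s)=\delta_{m1}\qquad(m\ge1).$$

This triangular system has a unique solution, namely the law of the pure birth process with rates $m^2$. So, with independent standard exponential variables $\mathbf e_m$,
$$\|V_t^*\psi\|^2=\sum_m\pi_m(t)=\mathbb P\Big(\sum_{m\ge1}\frac{\mathbf e_m}{m^2}>t-s\Big).$$
This probability is less than $1$. Indeed, a sufficiently distant tail of the series is below $(t-s)/2$ with positive probability. Independently, so is the sum of the remaining finitely many terms. ∎

*Proof of Theorem 2.* Write elements of $\mathcal I$ as
$$x=\begin{pmatrix}\ell&w^*\\u&m\end{pmatrix}.$$
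The map $x\mapsto m$ is a $*$-homomorphism onto a finite-dimensional $C^*$-algebra. Let $p$ be the unit of that algebra, possibly $0$.

As in Belavkin's decomposition [2], choose a self-adjoint $x\in\mathcal I$ with $m=p$. Then $x\cdot x\cdot x=\Theta_u^*p\,\Theta_u$. Conditions (a), (b) and (c) are invariant under shifts of $\mathcal I$, the first by (10). So we may assume $p\in\mathcal I$. For every $x\in\mathcal I$ we then have
$$p\cdot x-p\cdot x\cdot p=dA^\dagger(pu)\in\mathcal I.$$

*Case 1: $pu\ne0$ for some $x$.* After normalising, $\mathcal I$ contains $p$, $dA^\dagger(u)$, $dA(u)$ and $dT$, where $u=pu$ is a unit vector. These span a copy of $\mathcal I_1$, so (c) fails. By Proposition 10, (a) fails. By Theorem 1, (b) fails.

*Case 2: $pu=0$ for all $x$.* Taking adjoints gives $pw=0$ as well. So every $x\in\mathcal I$ commutes with $p$ as a matrix, and $p^\perp xp^\perp$ has no gauge part. Every $r\in\mathcal I\otimes\mathcal I$ is therefore reduced. This gives (b), and (a) follows from Theorem 1.

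To check (c) in this case, suppose that $\mathcal I$ contains a copy of $\mathcal I_1$, with creation element $x$ and gauge element $y$. From $x\cdot x^*=0$, the gauge part of $x$ vanishes. The case assumption then gives $x=y\cdot x\in\mathbb C\,dT$. This contradicts $x^*\cdot x=dT$.

It remains to treat $\mathcal I_1$. Write $|\alpha\beta\rangle=e_\alpha\otimes e_\beta$. Then
$$\langle11|r^{u,v}|10\rangle=\langle11|r|10\rangle+(S-1)v,\qquad\langle11|r^{u,v}|01\rangle=\langle11|r|01\rangle+(S-1)u.$$
If $S\ne1$, choose $u,v$ so that both vanish. The other two cubic terms then vanish by (5), so $r$ is tame. The last assertion of the theorem is Proposition 10 with $d=1$. ∎

## 7. Proof of Theorem 3

Use gates of type (B) with $h=t/N$. The operators $\mathsf a_j=h^{-1/2}\delta_j\mathsf a$, for $0\le j<N$, are annihilation operators of $N$ oscillators. With $\nu=\lambda+i\mu$, the gates are
$$G_{jl}=\exp\big(h(\nu\,\mathsf a_l^\dagger\mathsf a_j-\bar\nu\,\mathsf a_j^\dagger\mathsf a_l)\big).$$
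On these oscillators, $V_t^h$ is therefore the second quantisation of the ordered product
$$W_N=\prod_{j<l}\exp\big(h(\nu|l\rangle\langle j|-\bar\nu|j\rangle\langle l|)\big).$$

As in [12], let $W_N$ act on step functions in $L^2[0,t)$, and as the identity on their orthogonal complement. At zero temperature, Theorem 1 shows that $W_N$ converges strongly to a unitary $W$ and that $V_t=\Gamma(W)$. This limit is by definition the Hudson–Pei operator.

From now on let $\mu=0$, and rescale $[0,t)$ to $[0,1)$. Each factor of $W_N$ is a rotation through the angle $\tau/N$.

**Step 1: $W_N-1\to W-1$ in Hilbert–Schmidt norm.** Each index meets its partners in increasing order. So the $(i,i')$ entry of $W_N$ is a sum over sequences
$$i=i_0,i_1,\dots,i_m=i'\qquad\text{with}\qquad i_s\ne i_{s-1},\quad i_{s-1}<i_{s+1}.$$
A sequence has weight $\prod_s\operatorname{sgn}(i_{s-1}-i_s)\sin(\tau/N)$, multiplied by at most $2N$ factors $\cos(\tau/N)$.

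The term $m=0$ contributes $(\cos^{N-1}(\tau/N)-1)I_N$ to $W_N-1$. Its Hilbert–Schmidt norm is $O(N^{-1/2})$.

For $m\ge1$, the interior indices $i_1,i_3,\dots$ increase. So there are at most $N^{m-1}/\lfloor m/2\rfloor!$ sequences with given endpoints. The corresponding integral kernel is $N$ times the matrix entry, and is thus bounded by $|\tau|^m/\lfloor m/2\rfloor!$. Up to a factor tending to $1$ in each term, it is a Riemann sum, and it converges almost everywhere. The bounds are summable in $m$, so dominated convergence proves the claim.

**Step 2: a determinant formula.** The vacuum restricts to the Gibbs state of the $N$ oscillators with mean occupation $n$. In the Schrödinger representation its density is $(1-z)^N\Gamma(z)$, where $z=n/(n+1)$. Since $\operatorname{tr}\Gamma(zW_N)=\det(1-zW_N)^{-1}$,
$$\langle\Omega,V_t^h\Omega\rangle=\det\big(1+n(1-W_N)\big)^{-1}.$$
This determinant is real, is nonzero for all $n\ge0$, and equals $1$ at $n=0$. Hence it is positive. Unitarity of $W_N$ gives
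$$|1+n(1-W_N)|^2=1+n(n+1)|1-W_N|^2.$$
Theorem 1, Step 1, and continuity of the Fredholm determinant in trace norm now yield

$$\langle\Omega,V_t\Omega\rangle=\det\Big(1+\tfrac14(\sigma^4-1)|1-W|^2\Big)^{-1/2}.\tag{15}$$

**Step 3: $W^*$ is a Dirac propagator.** Let $a,b$ be smooth functions on $0\le x\le y\le1$ that satisfy

$$\partial_ya=\tau b,\qquad\partial_xb=-\tau a,\qquad a(x,x)=b(x,x).\tag{16}$$

We claim that $W^*b(0,\cdot)=a(\cdot,1)$.

The rotations in $W_N^*$ may be applied in fewer than $2N$ layers, in increasing order of $j+l$. The rotation $(j,l)$ sends $(a,b)(\frac jN,\frac lN)$ to
$$\Big(a\big(\tfrac jN,\tfrac{l+1}N\big),\;b\big(\tfrac{j+1}N,\tfrac lN\big)\Big)+O(N^{-2}).$$
These are the required inputs for the next rotations. The only exception is a component that reaches the diagonal, where the boundary condition gives an error $O(N^{-1})$. There are $O(1)$ such components per layer.

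So the error per layer is $O(N^{-1})$ in $\ell^2$. The layers are unitary, and the total error is therefore $O(1)$ in $\ell^2$, which is $O(N^{-1/2})$ in $L^2$. This proves the claim.

**Step 4: eigenvectors.** Let $\varphi$ be the $m$-th eigenfunction of (6), normalised by $\varphi'(0)=1$. For $E=\pm E_m$ put
$$A=\varphi'+\tau\varphi-iE\varphi,\qquad B=\varphi'+\tau\varphi+iE\varphi.$$
Then

$$A'=-iEA+\tau B,\qquad B'=iEB+\tau A,\tag{17}$$

with $A(0)=B(0)=1$ and $A(1)=-B(1)=\gamma$, where $\gamma=-iE\varphi(1)$.

The first integral $\varphi'^2+(E^2-\tau^2)\varphi^2=1$ gives $E^2\varphi(1)^2=1$. By Sturm's oscillation theorem, $\varphi(1)$ has sign $(-1)^m$. Hence $\gamma=e^{\mp i(m+1/2)\pi}$.

The pair $(-B(1-u),A(1-u))$ also solves (17), with initial value $(\gamma,\gamma)$. So $A(1-u)=\gamma B(u)$.

Now $(a,b)=e^{iE(x+y)}(A,B)(y-x)$ solves (16), and it satisfies $a(x,1)=\gamma e^{iE}b(0,x)$. By Step 3, the function $f_E(y)=e^{iEy}B(y)$ satisfies
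$$W^*f_{\pm E_m}=e^{\pm i\theta_m}f_{\pm E_m}.$$

**Step 5: completeness.** Let $(A,B)$ and $(A_1,B_1)$ belong to distinct values $E$ and $E+\delta$. By (17),
$$\big[e^{i\delta u}(\bar AA_1-\bar BB_1)\big]'=-2i\delta\,e^{i\delta u}\bar BB_1.$$
The bracket vanishes at both endpoints. So the functions $f_E$ are mutually orthogonal.

For $m\ge1$, and also for $m=0$ when $|\tau|\le\frac12$, we have

$$\varphi(u)=\frac{\sin\omega_mu}{\omega_m},\qquad\omega_m=(m+\tfrac12)\pi+\arctan\frac\tau{\omega_m}.\tag{18}$$

Therefore $f_{\pm E_m}(y)=e^{\pm i(2m+1)\pi y}+O(1/m)$, uniformly in $y$. These exponentials form an orthonormal basis of $L^2[0,1]$.

The Birkhoff–Rota theorem [3] says that an orthonormal sequence is complete if its squared distances from the corresponding members of an orthonormal basis are summable. So the normalised $f_E$ form a basis. Substituting the eigenvalues in (15) gives (7).

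**Step 6: the classical limit.** By (18), for small $\tau$ we have $|\theta_m|\le C|\tau|/(m+1)$. Also $\theta_m/\tau\to1/((m+\frac12)\pi)$ as $\tau\to0$. With $\tau=\lambda t/\sigma^2$, dominated convergence shows that (7) tends to
$$\prod_{m\ge0}\Big(1+\frac{\lambda^2t^2}{(2m+1)^2\pi^2}\Big)^{-1}=\operatorname{sech}\frac{\lambda t}2.\qquad∎$$
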